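\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Fit}{\mathrm{Fit}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Deterministic vs Alternating Graph Property Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lov\'asz and Vesztergombi proved that a graph property which can be tested with the help of a certificate can also be tested without one. Gishboliner and Shapira gave the first explicit bound, of tower type, on the cost of removing the certificate. We study this cost when the certificate is produced by a game: two players color the pairs of vertices with $k$ colors for $j$ rounds, and then a referee inspects $q$ random vertices. We show that such a game can be replaced by an ordinary tester that samples $(q(2j\log k)^j)^{O(j)}$ vertices. This is optimal up to the constant in the exponent once $j\ge24$ and both $q$ and $\log k$ exceed a fixed power of $j$.

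In particular, removing a single certificate costs only a polynomial. For any fixed $k\ge8$ the optimal exponent of $q$ is $\Theta(j)$, whereas removing one round at a time would give $2^{O(j)}$. For certificates of any fixed arity $r\ge2$, and enough colors, the optimal exponent is $\Theta(j^{r-1})$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\cP$ be a graph property, that is, an isomorphism-invariant class of finite graphs. An $n$-vertex graph is \emph{$\epsilon$-far} from $\cP$ if it differs in at least $\epsilon n^2$ pairs from every member of $\cP$ on the same vertex set. This paper asks how much outside help can speed up the task of telling members of $\cP$ from graphs that are far from it. The unaided task, which goes back to \cite{GGR}, is the following.

\begin{definition}{\bf (Testable property)}
An \emph{$\epsilon$-tester} for $\cP$ with sample size $q$ is given the order $n$ of a graph $G$ and the subgraph induced by a uniformly random set of $q$ vertices (all of $G$ if $n\le q$). It must accept with probability at least $2/3$ if $G\in\cP$, and with probability at most $1/3$ if $G$ is $\epsilon$-far from $\cP$. We write $q_\cP(\epsilon)$ for the least possible sample size, and call $\cP$ \emph{testable} if this is finite for every $\epsilon>0$.
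\end{definition}

By \cite{GT}, allowing adaptive queries changes the complexity only polynomially. The same definition applies to complete graphs whose edges are colored with $k$ colors. For $1\le m<k$, a \emph{$(k,m)$-coloring} of $G$ gives the edges colors from $\{1,\dots,m\}$ and the non-edges colors from $\{m+1,\dots,k\}$.

\begin{definition}\label{def:nd}{\bf (Non-deterministically testable property)}
$\cP$ is \emph{non-deterministically testable} if, for some $k$, $m$ and some testable property $\cQ$ of $k$-colored graphs, $\cP$ consists of the graphs that have a $(k,m)$-coloring in $\cQ$.
\end{definition}

\begin{theorem}\label{thm:old}{\bf (\cite{LV,GS})}
Every non-deterministically testable graph property is testable.
\end{theorem}

Lov\'asz and Vesztergombi \cite{LV} proved this using graph limits and described it as ``P=NP'' for dense graph testing. Gishboliner and Shapira \cite{GS} made it effective, with a tower-type bound on $q_\cP$. Karpinski and Mark\'o obtained a triple exponential bound \cite{KM1}, and for hypergraphs a tower whose height depends only on the uniformity \cite{KM2}. Recently Carenini and Seth \cite{CS} proved a polynomial bound for the closely related passage from testing to distance estimation, using a subsampling theorem of Bernasconi et al.\ \cite{BCCFM}.

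If P=NP then the polynomial hierarchy collapses, but the usual argument composes the simulation with itself once for every quantifier. In our setting, even a polynomial loss $q\mapsto q^C$ in Theorem~\ref{thm:old} would become $q^{C^j}$ after $j$ quantifiers. We determine the true order of this exponent. As suggested in \cite{LV}, we also allow certificates of any arity.

\begin{definition}\label{def:ver}{\bf (Alternating verifier)}
Let $j,r\ge1$ and $k\ge2$. A \emph{$(j,r,k)$-verifier} with sample size $q$ is the following game on a graph $G$ with vertex set $V$. Two players, the \emph{prover} and the \emph{refuter}, see $G$ and play $j$ rounds, each of which is assigned in advance to one of them. A move is a publicly announced map $V^r\to[k]$. A referee, who knows $|V|$ and may toss coins, then picks a uniformly random set $X$ of $q$ vertices ($X=V$ if $|V|\le q$). It accepts or rejects on the basis of the isomorphism type of $G[X]$ decorated with the restrictions of the moves to $X^r$.

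The game is an \emph{$\epsilon$-verifier for $\cP$} if the prover can make the acceptance probability at least $2/3$ whenever $G\in\cP$, and the refuter can make it at most $1/3$ whenever $G$ is $\epsilon$-far from $\cP$.
\end{definition}

For $r=2$ a move is a system of unary and binary relations, as in \cite{LV}. Our main result is the following. All logarithms are to base $2$.

\begin{theorem}\label{thm:upper}
For every $r\ge1$ there is $C=C(r)$ such that the following holds for all $j,k,q$ and $\epsilon$. If $\cP$ has a $(j,r,k)$-verifier with sample size $q$ which is an $\epsilon$-verifier for $\cP$, then
\[
q_\cP(\epsilon)\le\big(q\,(2j\log k)^j\big)^{Cj^{r-1}}.
\]
\end{theorem}

Definition~\ref{def:nd} is contained in the case $j=1$, $r=2$. Indeed, given a move $c$, color $\{u,v\}$ by $\min\{c(u,v),c(v,u)\}$, and replace this color by $1$ or $k$ if it does not match the adjacency of $u,v$. Every move then yields a $(k,m)$-coloring, and every such coloring arises. If $G$ is $\epsilon$-far from $\cP$ then all of them are $\epsilon$-far from $\cQ$, so the tester for $\cQ$ can serve as the referee.

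\begin{corollary}\label{cor:nd}
In Definition~\ref{def:nd} we have $q_\cP(\epsilon)\le(2q_\cQ(\epsilon)\log k)^{C}$ for an absolute constant $C$.
\end{corollary}

The method of \cite{CS} appears to adapt to this one-round case as well. The main contribution here is the dependence on $j$, which our second result shows to be the right one.

\begin{theorem}\label{thm:lower}
For every $r\ge2$ there are $c,C>0$ such that the following holds whenever $j\ge12r$, $k\ge2^{r+1}$ and $q\ge j^C$. Some graph property $\cP$ has a $(j,r,k)$-verifier for every $\epsilon>0$, has one with sample size $q$ for $\epsilon=1/20$, and satisfies
\[
q_\cP(1/20)\ge q^{cj^{r-1}}.
\]
If also $\log k\ge j^C$, then $\cP$ can be chosen so that $q_\cP(1/20)\ge\big(q\,(\log k)^j\big)^{cj^{r-1}}$.
\end{theorem}

Thus for $r=2$ and $j\ge24$, the worst-case cost of removing the players is
\[
q^{\Theta(j)}(\log k)^{\Theta(j^2)}\qquad\text{whenever }q,\log k\ge j^C .
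\]
It is $q^{\Theta(j)}$ for fixed $k\ge8$ and $q\to\infty$. Two other cases are worth noting. For vertex colorings ($r=1$), the exponent of $q$ in Theorem~\ref{thm:upper} does not depend on the number of rounds at all. For $r=2$ and $k=8$, on the other hand, taking $j$ to be a small power of $q$ in Theorem~\ref{thm:lower} gives a gap of $2^{q^{\Omega(1)}}$. So polynomially many rounds are exponentially more powerful than one. We do not determine the constant factors in the exponents, and we have not tried to optimize them.

The proof of Theorem~\ref{thm:upper} lowers the arity one step at a time, in the spirit of \cite{KM2}, but treats all rounds at once. Its starting point is the family of derivatives of the referee's rule, which are described by short labels; this device is used in \cite{CS} for one round. We show that each earlier round only requires closing this family under a maximum and a convex hull. The resulting families are approximated by a multi-scale form of Maurey's sampling argument (cf.\ \cite{CKP}), much as in capacity bounds for neural networks \cite{Ba}. This is what keeps the powers of $q$ from compounding. Moves are then simulated by a form of weak regularity in the tradition of \cite{FK,TTV,JP}. The proof of Theorem~\ref{thm:lower} adapts the sum-check and folding techniques of interactive proofs \cite{LFKN,BBHR}, composed recursively as in \cite{AS}, to a referee who can only take random samples.

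Section~\ref{sec:tools} states the lemmas we need, Section~\ref{sec:main} derives the two theorems from them, and Section~\ref{sec:aux} proves the lemmas. We use only standard concentration inequalities and the minimax theorem.

\section{Tools and Preliminary Lemmas}\label{sec:tools}

For the upper bound it is convenient to forget the graph and allow arbitrary local payoffs.

\begin{definition}{\bf (Dense game)}
Let $V$ be a finite set with $|V|\ge2$, let $r\ge0$, $j,d\ge1$ and $q\ge\max\{r,1\}$, and put $\Sigma=\{0,1\}^d$. A \emph{dense game} $\cG$ on $V$ with parameters $(r,j,d,q)$ has $j$ rounds, each assigned to a maximizer or to a minimizer. A move gives a label in $\Sigma$ to every subset of $V$ of size at most $r$, including the empty set. Each $q$-set $X\subseteq V$ has a payoff function $f_X$ with values in $[0,1]$, which depends only on the labels given to subsets of $X$.

For $S\subseteq V$ with $|S|\ge q$, the \emph{game on $S$} labels only subsets of $S$, and its payoff is the average of $f_X$ over the $q$-sets $X\subseteq S$. Its value is denoted by $\val_\cG(S)$.
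\end{definition}

The key lemma lowers the arity at the price of longer labels. The exponent of $q/\epsilon$ in it does not depend on $j$.

\begin{lemma}\label{lem:peel}
For every $r\ge1$ there is $C=C(r)$ with the following property. Let $\cG$ be a dense game on an $n$-set $V$ with parameters $(r,j,d,q)$, and let $0<\epsilon<1$. Then there are an integer
\[
D\le(q/\epsilon)^C(2jd\log n)^{Cj}
\]
and a dense game $\cG'$ on $V$ with parameters $(r-1,j,D,q)$ such that $|\val_\cG(S)-\val_{\cG'}(S)|\le\epsilon$ for every $S\subseteq V$ with $|S|\ge\max\{D,q\}$.
\end{lemma}

We turn to the lower bound, which uses the following properties.

\begin{definition}{\bf (The property $\cP_H$)}
A graph belongs to $\cP_H$ if it has fewer than $(16H)^H$ vertices, or if there are maps $z:V\to\{0,1\}^H$ and $\pi:\{0,1\}^H\to\{0,1\}$ such that distinct $u,v$ are adjacent exactly when $\ip{z_u}{z_v}+\pi(z_u)\pi(z_v)$ is odd.
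\end{definition}

\begin{lemma}\label{lem:hard}
For $H\ge4$ we have $q_{\cP_H}(1/20)\ge2^{H/4}$.
\end{lemma}

We first verify $\cP_H$ in a more flexible model, and then encode this model by colorings.

\begin{definition}{\bf (Protocol)}
In a \emph{protocol of arity $t$ and width $B$}, each move of the prover or the refuter gives a $B$-bit label to every tuple in $V^0\cup V^1\cup\dots\cup V^t$. The prover moves first. At the end a \emph{check} is made. It draws $t+2$ independent uniform vertices and some coins, and it passes or fails according to the equalities and adjacencies among these vertices and the labels of the tuples formed from them.

The protocol has \emph{gap $\gamma$ for $(\cP_H,\epsilon)$} if, on graphs with at least $(16H)^H$ vertices, the prover can make the check always pass when $G\in\cP_H$, and the refuter can make it fail with probability at least $\gamma$ when $G$ is $\epsilon$-far from $\cP_H$.
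\end{definition}

\begin{lemma}\label{lem:protocol}
Let $t,s,h\ge1$ be integers, put $H=hs^t$, and suppose that $2^h\ge\max\{H,2^t\log(16H)\}$. Then there is a protocol of arity $t$ and width $4^h$, with $3+t(2s+2)$ rounds, which has gap $\frac{\epsilon}{4}(600s)^{-t}$ for $(\cP_H,\epsilon)$ for every $0<\epsilon<1$.
\end{lemma}

\begin{lemma}\label{lem:encode}
For every $r\ge2$ there is $C=C(r)$ with the following property. Suppose that a protocol of arity $t$ and width $B$, with at most $j$ rounds, has gap $\gamma$ for $(\cP_H,\epsilon)$.
\begin{enumerate}
\item[(a)] If $t=r$, then $\cP_H$ has an $\epsilon$-verifier of type $(j,r,2^{(r+1)B})$ with sample size at most $(2j/\gamma)^C$.
\item[(b)] If $t=r-1$, then $\cP_H$ has an $\epsilon$-verifier of type $(j,r,2^{r+1})$ with sample size at most $(2jB/\gamma)^C$.
\end{enumerate}
\end{lemma}

\section{The Proofs of Theorems \ref{thm:upper} and \ref{thm:lower}}\label{sec:main}

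In this section all constants, including implicit ones, depend only on $r$.

\subsection{The upper bound}

We prove a sampling theorem for all dense games.

\begin{theorem}\label{thm:sample}
For every $r\ge1$ there is $C$ such that the following holds. Let $\cG$ be a dense game on $V$ with parameters $(r,j,d,q)$, let $0<\epsilon<1$, and let $S$ be a uniformly random $N$-subset of $V$, where $N\ge(q(2jd)^j/\epsilon)^{Cj^{r-1}}$. Then $|\val_\cG(S)-\val_\cG(V)|\le\epsilon$ with probability at least $1-\epsilon$.
\end{theorem}

We begin with a version that depends mildly on $|V|$.

\begin{claim}\label{clm:step}
There is $K\ge1$ such that the conclusion of Theorem~\ref{thm:sample} holds whenever $N\ge Z^{Kj^{r-1}}$, where $n=|V|$ and $Z=(q/\epsilon)(2jd\log n)^j$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:peel} $r$ times, with a constant $C\ge1$ that is valid for all arities up to $r$. After the first application the label length is at most $Z^C$. If it is at most $Z^b$ with $b\ge1$, then after one more application it is at most $Z^{C+Cjb}\le Z^{2Cjb}$. We thus reach a game $\cG_0$ of arity $0$ with label length at most $d_0=Z^{C(2Cj)^{r-1}}$. On every set of size at least $d_0$, its value is within $r\epsilon$ of that of $\cG$.

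A move of $\cG_0$ is a single string, so $\cG_0$ has at most $2^{jd_0}$ plays, and they are the same on $S$ and on $V$. Fix a play. Its payoff on $S$ has expectation equal to its payoff on $V$, and changes by at most $q/N$ when one element of $S$ is exchanged. By Azuma's inequality, applied while exposing the elements of $S$ one at a time, the two payoffs differ by more than $\epsilon$ with probability at most $2\exp(-\epsilon^2N/2q^2)$.

Suppose that $N\ge2q^2\epsilon^{-2}(jd_0+\ln(2/\epsilon))$, a bound which is $Z^{O(j^{r-1})}$. Then with probability at least $1-\epsilon$ no play has such a deviation. In this case the values of $\cG_0$ on $S$ and $V$ differ by at most $\epsilon$, and those of $\cG$ by at most $(2r+1)\epsilon$. As $Z\ge2$, rescaling $\epsilon$ only changes $K$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:sample})]
Put $a=Kj^{r-1}$. Suppose that $m\le n\le m^2$, and consider Claim~\ref{clm:step} for a random $m$-subset of an $n$-set, with $m^{-1/4a}$ in place of $\epsilon$. Since $\log n\le4\ln m\le16aj\,m^{1/4aj}$, we have $Z\le q(32aj^2d)^jm^{1/2a}$. So the claim applies as soon as $m\ge(q(32aj^2d)^j)^{2a}$. If $C$ is large, then this holds for all $m\ge N$, and moreover $N\ge(2/\epsilon)^{4a}$.

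Put $m_0=N$ and $m_{i+1}=\min\{m_i^2,|V|\}$, stopping at $m_l=|V|$. Generate $S$ through a chain $V=S_l\supseteq\dots\supseteq S_0=S$, where $S_i$ is a uniformly random $m_i$-subset of $S_{i+1}$. Apply the claim at each step to the game on $S_{i+1}$. The errors, and also the failure probabilities, add up to at most
\[
\sum_{i<l}m_i^{-1/4a}\le\sum_{i\ge0}(\epsilon/2)^{2^i}\le\epsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:upper})]
We may assume that $q\ge r$. Given $G$, we view the verifier as a dense game with $d=\lceil r^r\log k\rceil$. The label of a non-empty set is mapped, by a fixed surjection, to a $k$-coloring of the at most $r^r$ tuples in $V^r$ that have this set of entries. The payoff $f_X$ is the probability that the referee for graphs of order $|V|$ accepts on the sample $X$. Then $\val_\cG(V)$ is the acceptance probability under optimal play, and $\val_\cG(S)$ can be computed from $G[S]$ and $|V|$.

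Take $N$ from Theorem~\ref{thm:sample} with accuracy $1/7$; it is within the claimed bound. If $|V|\le N$, the tester decides membership in $\cP$ directly. Otherwise it samples an $N$-set $S$ and accepts if and only if $\val_\cG(S)\ge1/2$. Since $1/7<1/6$, it is correct with probability at least $6/7$.
\end{proof}

The tester needs to know $|V|$ only if the referee does. The proof also applies without change when the input is a hypergraph or any other relational structure.

\subsection{The lower bound}

\begin{proof}[Proof (of Theorem \ref{thm:lower})]
Put $s=\lfloor(j-3)/2r\rfloor-1$. Then $3+r(2s+2)\le j$, and $s\ge j/4r$ because $j\ge12r$. There is $C_0\ge2$ such that, whenever $2^h\ge j^{C_0}$ and $t\le r$, the hypothesis of Lemma~\ref{lem:protocol} holds. Lemmas~\ref{lem:protocol} and~\ref{lem:encode} then give verifiers for $\cP_H$, with $H=hs^t$, for every $\epsilon$. For $\epsilon=1/20$ the gap satisfies $2j/\gamma\le j^{O(1)}$. Note that a verifier can always ignore extra colors, rounds and samples.

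First take $t=r-1$. By Lemma~\ref{lem:encode}(b), $2^{r+1}$ colors suffice, and the sample size for $\epsilon=1/20$ is at most $(j^{O(1)}4^h)^{O(1)}\le2^{C_1h}$ for a constant $C_1$. Choose $h=\lfloor(\log q)/C_1\rfloor$. If $q\ge j^C$ with $C$ large, then $2^h\ge j^{C_0}$ and $2^h\ge q^{1/2C_1}$. By Lemma~\ref{lem:hard},
\[
q_{\cP_H}(1/20)\ge(2^h)^{s^{r-1}/4}\ge q^{c'j^{r-1}}
\]
for a constant $c'>0$. This is the first assertion.

Now suppose that also $\log k\ge j^C$. Take $t=r$, and let $h$ be the largest integer with $(r+1)4^h\le\log k$. For large $C$ we have $2^h\ge(\log k)^{1/3}\ge j^{C_0}$. By Lemma~\ref{lem:encode}(a), $k$ colors and $j^{O(1)}\le q$ samples suffice. Lemma~\ref{lem:hard} now gives
\[
q_{\cP_H}(1/20)\ge(2^h)^{s^{r}/4}\ge(\log k)^{c'j^{r}},
\]
after decreasing $c'$ if necessary. The larger of the two bounds is at least their geometric mean, which is $(q(\log k)^j)^{c'j^{r-1}/2}$.
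\end{proof}

\section{Proofs of Auxiliary Lemmas}\label{sec:aux}

\subsection{Proof of Lemma \ref{lem:peel}}

We construct families of functions that control the value of the game after each round, and show that their members are approximately described by short labels on $(r-1)$-sets. The players of $\cG'$ will write these labels instead of labelling $r$-sets. Put
\[
\lambda=jd+\lceil r\log n\rceil+1,\qquad\eta=\frac{\epsilon}{8jq^r},\qquad\beta=\frac d\eta .
\]

\paragraph{Tests and their cost.}
For $0\le i\le j$, an \emph{$i$-test} is a function $\phi:\binom Vr\times\Sigma^i\to\mathbb R$. Its domain has at most $2^{\lambda-1}$ points. A \emph{decoder of length $b$} is a rule $\Gamma$ which, given an $r$-set $e$ and a $b$-bit string for each $(r-1)$-subset of $e$, outputs a function $\Sigma^i\to\mathbb R$. It thus turns every labelling $L:\binom V{r-1}\to\{0,1\}^b$ into an $i$-test $\Gamma L$. A family of $i$-tests has \emph{cost} at most $b$ if it lies in the range of a single decoder of length at most $b$.

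By concatenating strings, we see that a fixed linear combination of tests drawn from given families has cost at most the sum of their costs. Allowing both signs adds at most one to the cost. For an $i$-test $\phi$ with $i\ge1$, define the $(i-1)$-test
\[
\phi^{\max}(e,a)=\max_{x\in\Sigma}\phi(e,a,x).
\]
This operation increases neither costs nor distances in the supremum norm.

Let $A\ge1$. A family $\cF$ of $[-1,1]$-valued tests is \emph{$A$-compressible} if, for every integer $s\ge0$, some family of cost at most $A8^s$ approximates every member of $\cF$ to within $2^{-s}$ in the supremum norm. We write $\pm\cF$ for $\cF\cup-\cF$.

\begin{claim}\label{clm:hull}
If $\cF$ is $A$-compressible, then $\conv(\pm\cF)$ is $2^{13}\lambda A$-compressible.
\end{claim}

\begin{proof}
The family $\pm\cF$ is $2A$-compressible. Fix approximating families for it at all scales, taking $\{0\}$ at scale $0$. Fix $s$ and put $u=s+1$.

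Write a member of the convex hull as $\phi=\E\psi$, where $\psi\in\pm\cF$ is random. Let $\psi_t$ be the approximation of $\psi$ at scale $t$, and put $\delta_t=\psi_t-\psi_{t-1}$. Then $\|\delta_t\|_\infty\le3\cdot2^{-t}$, and $\phi$ is within $2^{-u}$ of $\sum_{t=1}^u\E\delta_t$. Replace each $\E\delta_t$ by the average of $m_t=54\lambda6^{u-t}$ copies of $\delta_t$, all copies being independent. At any point of the domain we obtain a sum of independent variables, and the squared lengths of their ranges add up to at most
\[
\sum_{t=1}^u\frac{36\cdot4^{-t}}{m_t}=\frac{36\cdot4^{-u}}{54\lambda}\sum_{t=1}^u\Big(\frac23\Big)^{u-t}<\frac{2\cdot4^{-u}}{\lambda}.
\]
By Hoeffding's inequality, this sum deviates from its mean by more than $2^{-u}$ with probability at most $2e^{-\lambda}$. Since $2^{\lambda-1}\cdot2e^{-\lambda}<1$, some outcome is within $2\cdot2^{-u}=2^{-s}$ of $\phi$ at every point.

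The coefficients $1/m_t$ do not depend on $\phi$. Hence all these approximations lie in a family of cost at most
\[
\sum_{t=1}^um_t\cdot4A8^t\le216\lambda A8^u\sum_{t=1}^u\Big(\frac34\Big)^{u-t}\le2^{13}\lambda A8^s.\qedhere
\]
\end{proof}

The \emph{history} of a set is the sequence of labels it has received. Let $R\subseteq V$ be a $(q-r)$-set, and let $b$ be a complete play on $V$, that is, a choice of a history in $\Sigma^j$ for every set of size at most $r$. Define the $j$-test
\[
\phi_{R,b}(e,a)=\begin{cases}f_{e\cup R}(b[e\to a])&\text{if }e\cap R=\emptyset,\\0&\text{otherwise,}\end{cases}
\]
where $b[e\to a]$ is $b$ with the history of $e$ replaced by $a$.

These tests form a family $\cF_j$ of cost at most $q\lceil\log n\rceil+q^rjd\le q^r\lambda$. To see this, label each $(r-1)$-set $Y$ by the names of the vertices of $R$ and by the restriction of $b$ to the subsets of $Y\cup R$. Every subset of $e\cup R$ of size at most $r$, other than $e$, misses a vertex of $e$. It therefore lies in $Y\cup R$ for some $(r-1)$-set $Y\subset e$, so the labels determine $\phi_{R,b}(e,\cdot)$. On inconsistent labels the decoder outputs zero.

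Now define, for $i=j,j-1,\dots,1$,
\[
\cT_i=\conv(\pm\cF_i),\qquad\cF_{i-1}=\{\phi^{\max}:\phi\in\cT_i\}.
\]
Each $\cT_i$ is compact, convex and symmetric. By Claim~\ref{clm:hull}, each is $A$-compressible with $A=q^r\lambda(2^{13}\lambda)^j$. Put
\[
D_1=\lceil A(8d/\eta^2)^3\rceil,\qquad D=\lceil9rD_1/\eta^2\rceil .
\]
Since $\lambda\le(r+3)jd\log n$, the number $D$ satisfies the bound in the lemma. For each $i$, fix a decoder $\Gamma_i$ of length $D_1$ whose range contains a family $\cN_i$ that approximates $\cT_i$ to within $\eta^2/4d$. We may assume that the members of $\cN_i$ have supremum norm at most $2$. None of these objects depends on $S$.

\paragraph{The fractional game.}
Fix $S\subseteq V$ with $|S|\ge D$; in particular $|S|\ge2qr$. A \emph{fractional position} after round $i$ is a pair $(\ell,p)$. Here $\ell$ gives a history in $\Sigma^i$ to each subset of $S$ of size less than $r$, and $p$ gives a probability distribution $p_e$ on $\Sigma^i$ to each $r$-set $e\subseteq S$. A \emph{fractional move} appends a label to each history in $\ell$, and replaces $p$ by an \emph{extension}, that is, by distributions $\tilde p_e$ on $\Sigma^{i+1}$ whose marginals on $\Sigma^i$ are $p_e$.

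Let $W_j(\ell,p)$ be the expected payoff on $S$ when the histories of the $r$-sets are drawn independently from the $p_e$. Let $W_{i-1}$ be the supremum or infimum of $W_i$ over all fractional moves, according to who plays round $i$. Thus $W_0$ is the value of the fractional game. Put
\[
\ip\phi p=\E_{e\in\binom Sr}\sum_a\phi(e,a)p_e(a),\qquad\|p-p'\|_i=\max_{\phi\in\cT_i}\ip\phi{p-p'}.
\]

\begin{claim}\label{clm:lip}
For $1\le i\le j$ we have $|W_i(\ell,p)-W_i(\ell,p')|\le2q^r\|p-p'\|_i$.
\end{claim}

\begin{proof}
First let $i=j$, and put $p^\theta=p'+\theta(p-p')$ for $0\le\theta\le1$. Draw a play $b$ from $(\ell,p^\theta)$ and extend it arbitrarily to $V$. Let $R$ be an independent uniform $(q-r)$-subset of $S$. The payoff is affine in each $p_e$ separately, so
\[
\frac{d}{d\theta}W_j(\ell,p^\theta)=\E_{X\in\binom Sq}\sum_{e\in\binom Xr}\sum_a(p_e-p'_e)(a)\,\E_bf_X(b[e\to a])=\binom qr\frac1\kappa\,\E_{R,b}\ip{\phi_{R,b}}{p-p'}.
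\]
Here $\kappa\ge1-qr/|S|\ge1/2$ is the probability that a uniform $r$-subset of $S$ misses $R$. Integrating over $\theta$ gives the claim for $i=j$.

Now let $p,p'$ belong to positions after round $i-1\ge1$, and let $\tilde p$ extend $p$. The extensions $\tilde p'$ of $p'$ form a compact convex set, over which the maximum of $\ip\phi{\tilde p'}$ is $\ip{\phi^{\max}}{p'}$. By the minimax theorem,
\[
\min_{\tilde p'}\|\tilde p-\tilde p'\|_i=\max_{\phi\in\cT_i}\big(\ip\phi{\tilde p}-\ip{\phi^{\max}}{p'}\big)\le\max_{\phi\in\cT_i}\ip{\phi^{\max}}{p-p'}\le\|p-p'\|_{i-1}.
\]
So each move from $(\ell,p)$ is matched, to within $\|p-p'\|_{i-1}$, by a move from $(\ell,p')$ that appends the same labels to $\ell$. The same holds with $p$ and $p'$ exchanged. Hence the claim for $i$ implies the claim for $i-1$, whichever player moves.
\end{proof}

Call a restriction of the fractional game \emph{rich} if it leaves the moves on $\ell$ unrestricted and has the following property: in every position reachable after round $i-1$, every extension $\tilde p$ is within $2\eta$ of an allowed extension in $\|\cdot\|_i$. By Claim~\ref{clm:lip} and backward induction, the value of a rich restriction differs from $W_0$ by at most $j\cdot2q^r\cdot2\eta=\epsilon/2$. It remains to show that both $\cG$ and a suitable $\cG'$ are rich restrictions.

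\begin{claim}\label{clm:round}
The game $\cG$ on $S$ is a rich restriction of the fractional game.
\end{claim}

\begin{proof}
This game is obtained by allowing only point masses. Suppose that $p$ consists of point masses, and let $\tilde p$ extend it. Draw a history from each $\tilde p_e$ independently, and let $c$ be the resulting system of point masses. Then $c$ extends $p$.

For $\phi\in\cN_i$, Hoeffding's inequality shows that $\ip\phi{c-\tilde p}>\eta$ with probability at most $\exp(-\eta^2\binom{|S|}r/8)$. The members of $\cN_i$ have at most $2^{D_1\binom{|S|}{r-1}}$ different restrictions to $S$, and
\[
\binom{|S|}r\Big/\binom{|S|}{r-1}=\frac{|S|-r+1}{r}\ge\frac{8D_1}{\eta^2}.
\]
So for some $c$ none of these events occurs. As $\cN_i$ approximates $\cT_i$ to within $\eta/4$, we get $\|c-\tilde p\|_i\le2\eta$.
\end{proof}

For $p$ after round $i-1$ and an $i$-test $\phi$, define the extension $p^\phi$ by
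\[
p^\phi_e(a,x)=p_e(a)\,\frac{\exp(\beta\phi(e,a,x))}{\sum_{y\in\Sigma}\exp(\beta\phi(e,a,y))}.
\]

\begin{claim}\label{clm:short}
For every extension $\tilde p$ of $p$ there is $\phi'\in\cN_i$ with $\|\tilde p-p^{\phi'}\|_i\le2\eta$.
\end{claim}

\begin{proof}
Choose $\phi\in\cT_i$ maximizing
\[
\ip\phi{\tilde p}-\frac1\beta\,\E_{e\in\binom Sr}\sum_ap_e(a)\ln\sum_{y\in\Sigma}\exp(\beta\phi(e,a,y)).
\]
The derivative of this function in a direction $\psi$ is $\ip\psi{\tilde p-p^\phi}$. Since $\cT_i$ is convex, $\ip{\psi-\phi}{\tilde p-p^\phi}\le0$ for all $\psi\in\cT_i$. Therefore
\[
\|\tilde p-p^\phi\|_i\le\ip\phi{\tilde p-p^\phi}\le\ip{\phi^{\max}}p-\ip\phi{p^\phi}\le\frac{\ln|\Sigma|}\beta\le\eta .
\]
For the third inequality, let $\nu$ be the distribution on $\Sigma$ proportional to $e^{\beta g}$. Then $\beta\,\E_\nu g$ plus the entropy of $\nu$ equals $\ln\sum_ye^{\beta g(y)}\ge\beta\max g$, and this entropy is at most $\ln|\Sigma|$.

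Now take $\phi'\in\cN_i$ with $\|\phi-\phi'\|_\infty\le\eta^2/4d=\eta/4\beta$. Corresponding probabilities in $p^\phi$ and $p^{\phi'}$ are within a factor $e^{\eta/2}$ of each other. Hence $\|p^\phi-p^{\phi'}\|_i\le e^{\eta/2}-1\le\eta$.
\end{proof}

We can now define $\cG'$, with the same order of play as $\cG$. A move in round $i$ consists of a label in $\Sigma$ for each set of size less than $r$, together with a labelling $L_i$ of the $(r-1)$-sets by $D_1$-bit strings. Each label fits in $d+D_1\le D$ bits. We interpret this move as the fractional move $p\mapsto p^{\Gamma_iL_i}$.

After $j$ rounds, $p_e$ depends only on $e$ and on the strings written on its $(r-1)$-subsets. Let $f'_X$ be the expectation of $f_X$ when the histories of the $r$-sets in $X$ are drawn independently from the $p_e$. This depends only on the labels of subsets of $X$. So $\cG'$ is a dense game of arity $r-1$, and its definition does not involve $S$. By Claim~\ref{clm:short}, the game $\cG'$ on $S$ is a rich restriction of the fractional game. Together with Claim~\ref{clm:round}, this shows that $\val_\cG(S)$ and $\val_{\cG'}(S)$ are both within $\epsilon/2$ of $W_0$. \qed

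\subsection{Proof of Lemma \ref{lem:hard}}

Let $n\ge(16H)^H$ be a multiple of $2^{H+1}$. Assign the vectors $(z,y)\in\{0,1\}^H\times\{0,1\}$ to $n$ vertices, each equally often. Let $G^*$ be the graph that joins two vertices when their vectors have odd inner product.

Consider the $n\times n$ matrix of these inner products modulo $2$. It has $2^{H+1}$ different rows, any two of which differ in $n/2$ places. The corresponding matrix of a member of $\cP_H$ has at most $2^H$ different rows, and each of them is at distance less than $n/4$ from at most one row type of the first matrix. So the two matrices differ in at least $n/4$ places in at least $n/2$ rows. Discarding the diagonal, the two graphs differ in at least $(n^2/8-n)/2\ge n^2/20$ pairs. Thus $G^*$ is $1/20$-far from $\cP_H$.

Now keep the vectors $z$, and replace each $y$ by $\pi(z)$ for a uniformly random function $\pi$. This gives a random member of $\cP_H$. In a sample of $N$ vertices, two of the vectors $z$ coincide with probability at most $\binom N22^{-H}$. Given that none coincide, the last coordinates are independent uniform bits in both graphs, so the samples have the same distribution. A tester therefore needs $\binom N22^{-H}\ge1/3$, which gives $N\ge2^{H/2-1}\ge2^{H/4}$. \qed

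\subsection{Proof of Lemma \ref{lem:protocol}}

Let $\F$ be the field whose order is the power of $2$ with $8H\le|\F|<16H$. All polynomials below are multilinear polynomials over $\F$. A non-zero polynomial in $u$ variables vanishes on at most a $u/|\F|$ fraction of $\F^u$. A label that does not encode a legal message is read as a fixed legal one.

The refuter will supply an \emph{address map} $\alpha:V\to\F^H$. We write $\alpha_u(w)$ for the last $u$ coordinates of $\alpha(w)$. Call $\alpha$ \emph{balanced} if every point has at least $|V|/(2|\F|^H)$ preimages. Such a map exists when $|V|\ge(16H)^H$. If $\alpha$ is balanced and $P\ne0$ has $u\le H$ variables, then
\begin{equation}\label{eq:dist}
P(\alpha_u(w))\ne0\quad\text{for at least a $7/16$ fraction of the vertices $w$.}
\end{equation}

Put $\Omega=V\times\{0,1\}$, with the uniform measure. A \emph{table} $T$ in $u$ variables assigns a pair $(z_\omega,y_\omega)\in\F^u\times\F$ to each $\omega\in\Omega$, subject to $z_{(w,0)}=\alpha_u(w)$. Its \emph{defect} is
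\[
\Delta(T)=\min_P\Pr_\omega[P(z_\omega)\ne y_\omega].
\]
The first claim says that substituting suitable values for some of the variables nearly preserves the defect. It is a variant of the proximity lemmas for interleaved codes (see \cite{AHIV}).

\begin{claim}\label{clm:fold}
Let $\alpha$ be balanced, and let $T$ be a table in $u$ variables, where $v\le u\le H$. Write $z_\omega=(z'_\omega,z''_\omega)\in\F^v\times\F^{u-v}$. Suppose that each $\omega$ is given a polynomial $R_\omega$ in $v$ variables. For $\rho\in\F^v$, let $T_\rho$ be the table with entries $(z''_\omega,R_\omega(\rho))$. If $\delta=\max_\rho\Delta(T_\rho)\le1/15$, then
\[
\Delta(T)\le\frac{\delta}{1-v/|\F|}+\Pr_\omega[R_\omega(z'_\omega)\ne y_\omega].
\]
\end{claim}

\begin{proof}
Let $P_\rho$ attain the defect of $T_\rho$. Fix all but one coordinate of $\rho$, and let $\rho(\theta)$ be the point at which the remaining coordinate equals $\theta$. Each $R_\omega(\rho(\theta))$ is affine in $\theta$. So the polynomial
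\[
P_{\rho(\theta)}-(1-\theta)P_{\rho(0)}-\theta P_{\rho(1)}
\]
vanishes at $z''_\omega$ for all but a $3\delta\le1/5$ fraction of the $\omega$. As $1/5<7/32$, it is zero by \eqref{eq:dist}. Hence $P_\rho$ is affine in every coordinate of $\rho$, and $P(\rho,z'')=P_\rho(z'')$ defines a multilinear polynomial.

If $R_\omega\ne P(\cdot,z''_\omega)$, then these two polynomials differ on at least a $1-v/|\F|$ fraction of the points $\rho$. Averaging over $\rho$ shows that this happens for at most a $\delta/(1-v/|\F|)$ fraction of the $\omega$. For all other $\omega$ we have $P(z_\omega)=R_\omega(z'_\omega)$.
\end{proof}

\begin{claim}\label{clm:fit}
For $1\le\tau\le t$ there is a game $\Fit_\tau$, played on a table $T$ in $hs^\tau$ variables, with the following properties. It has $\tau(2s+2)$ rounds, arity $\tau$, and labels of at most $2^{\tau+h}\log|\F|$ bits. Its check draws $\tau$ vertices, and reads only their addresses, labels of tuples formed from them, and a table entry at the first of them. Moreover:
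\begin{enumerate}
\item If $\Delta(T)=0$, then for any $\alpha$ the prover can make the check always pass.
\item If $\alpha$ is balanced, the refuter can make it fail with probability at least $(600s)^{-\tau}\Delta(T)$.
\end{enumerate}
\end{claim}

\begin{proof}
We use induction on $\tau$. Put $v=hs^{\tau-1}$, and split each $z_\omega$ into blocks $z^1_\omega,\dots,z^s_\omega\in\F^v$. A \emph{commitment} to a polynomial $R$ in $v$ variables is $R$ itself if $\tau=1$. If $\tau>1$, it is a function $c:V\to\F$, which the honest prover takes to be $R\circ\alpha_v$. The game is as follows.
\begin{itemize}
\item For $i=1,\dots,s$, the prover sends for each $\omega\in\Omega$ a commitment to a polynomial $R^i_\omega$, and then the refuter sends a single point $\rho_i\in\F^v$.
\item The prover sends values $y^1_\omega,\dots,y^{s-1}_\omega\in\F$ for each $\omega$, and a single value $y^s\in\F$. With $y^0_\omega=y_\omega$ and $y^s_\omega=y^s$, he thereby makes $2s$ \emph{assertions} for each $\omega$:
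\[
R^i_\omega(z^i_\omega)=y^{i-1}_\omega\quad\text{and}\quad R^i_\omega(\rho_i)=y^i_\omega\qquad(1\le i\le s).
\]
\item For each $\omega$ the refuter selects one of these assertions, say $R(z)=y$.
\item If $\tau=1$, the check picks a uniform $\omega$ and verifies the selected assertion. If $\tau>1$, let $c$ be the commitment to $R$, and form the table
\[
T^\omega:\qquad(w,0)\mapsto(\alpha_v(w),c(w)),\qquad(w,1)\mapsto(z,y).
\]
The players play $\Fit_{\tau-1}$ on all the tables $T^\omega$ in parallel. The check picks a uniform $\omega$ and performs the check of the corresponding game.
\end{itemize}
In the parallel stage, the label of a tuple $x$ in the game for $\omega=(w,b)$ is stored at the tuple $(w,x)$. This raises the arity by one and doubles the label length. Each message before this stage uses at most $2\cdot2^h$ field elements per tuple, since $v,s\le H\le2^h$. The commitments sit on vertices if $\tau=1$, and on pairs if $\tau>1$. So the parameters are as stated.

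For item 1, suppose that $P$ fits all entries of $T$. The prover uses
\[
R^i_\omega=P(\rho_1,\dots,\rho_{i-1},\,\cdot\,,z^{i+1}_\omega,\dots,z^s_\omega),\qquad y^i_\omega=R^i_\omega(\rho_i).
\]
Then $y^s_\omega=P(\rho_1,\dots,\rho_s)$ does not depend on $\omega$, and all assertions are true. If $\tau>1$, every $T^\omega$ has defect zero, and induction applies.

For item 2, the refuter interprets a commitment $c$ (when $\tau>1$) as a polynomial $R$ for which $R\circ\alpha_v$ is closest to $c$. Put $T_0=T$, and let $T_i$ be the table with entries $((z^{i+1}_\omega,\dots,z^s_\omega),R^i_\omega(\rho_i))$. The refuter chooses $\rho_i$ so as to maximize $\Delta_i=\Delta(T_i)$.

Let $\mu$ be the fraction of $\omega$ that have a false assertion. For every other $\omega$, the value $R^i_\omega(z^i_\omega)$ equals the value of $T_{i-1}$ at $\omega$ for all $i$, and the value of $T_s$ at $\omega$ is $y^s$. Thus $\Delta_s\le\mu$. Since $v/|\F|\le1/8s$, Claim~\ref{clm:fold} gives
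\[
\Delta_{i-1}\le\Big(1-\frac1{8s}\Big)^{-1}\Delta_i+\mu\qquad\text{whenever }\Delta_i\le\frac1{15}.
\]
If $\mu\le1/60s$, induction on $i$ yields $\Delta_{s-i}\le(i+1)(1-1/8s)^{-i}\mu\le4s\mu\le1/15$ for all $i\le s$. So in all cases $\mu\ge\Delta(T)/60s$.

The refuter selects a false assertion wherever there is one. For $\tau=1$ we are done. For $\tau>1$, we show that a false assertion $R(z)=y$ gives $\Delta(T^\omega)\ge1/10$. The polynomial $R$ violates at least half of the entries. If $P\ne R$, then by \eqref{eq:dist} and the choice of $R$, the function $P\circ\alpha_v$ differs from $c$ on at least $7/32$ of $V$. So $P$ violates at least $7/64>1/10$ of the entries. By induction, the refuter can make the check fail with probability at least
\[
\frac\mu{10}(600s)^{-(\tau-1)}\ge(600s)^{-\tau}\Delta(T).\qedhere
\]
\end{proof}

The protocol for $\cP_H$ starts with three rounds. The prover sends $(z_w,y_w)\in\{0,1\}^H\times\{0,1\}$ for each vertex $w$, the refuter sends $\alpha$, and the prover sends $c:V\to\F$. The players then play $\Fit_t$ on the table
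\[
T:\qquad(w,0)\mapsto(\alpha(w),c(w)),\qquad(w,1)\mapsto(z_w,y_w).
\]
The final check performs the check of $\Fit_t$. It also draws two more vertices $u,v$, and fails if they are distinct and their adjacency disagrees with the parity of $\ip{z_u}{z_v}+y_uy_v$. The width is at most $2^{t+h}\log(16H)\le4^h$.

Suppose that $G\in\cP_H$ is defined by $z$ and $\pi$. The prover takes $y_w=\pi(z_w)$ and $c=P\circ\alpha$, where $P$ is the multilinear extension of $\pi$. Then $\Delta(T)=0$, and he can make the check always pass.

Suppose that $G$ has $n$ vertices and is $\epsilon$-far from $\cP_H$. The refuter sends a balanced $\alpha$. Let $\sigma$ be the probability that the adjacency test fails, and let $P$ attain $\Delta(T)$. Put $\pi(z)=1$ if $P(z)=1$, and $\pi(z)=0$ otherwise. Then $y_w=\pi(z_w)$ for all but $2\Delta(T)n$ vertices. So the member of $\cP_H$ defined by $z$ and $\pi$ differs from $G$ in at most $(\sigma/2+2\Delta(T))n^2$ pairs. Hence $\sigma\ge\epsilon$ or $\Delta(T)\ge\epsilon/4$. In both cases the refuter can make the check fail with probability at least $\frac\epsilon4(600s)^{-t}$. \qed

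\subsection{Proof of Lemma \ref{lem:encode}}

The referee accepts if $n<(16H)^H$, and decides membership directly if its sample is the whole graph. Otherwise, since it knows $n$, it can use its random $q$-set to generate $q$ independent uniform vertices.

The referee will perform $\lceil3/\gamma\rceil$ independent checks of the protocol. These involve at most $M=\lceil3/\gamma\rceil j(t+3)^t$ labels. In each part of the lemma we specify three things:
\begin{itemize}
\item a \emph{proper} way to encode labels by colorings;
\item a \emph{decoded value} of each label, defined for arbitrary colorings, which is the intended value when the encoding is proper;
\item a procedure for reading a label which, except with probability $1/10M$, returns either the decoded value or an \emph{objection} against a player who did not encode properly.
\end{itemize}
At the first objection the referee rules against the player concerned. If there is no objection, it accepts exactly when all the checks pass.

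This suffices. The player who has a good strategy in the protocol plays it against the decoded moves of the opponent, and encodes properly. With probability at least $9/10$ all readings behave as described. So members of $\cP_H$ are accepted with probability at least $9/10$, and $\epsilon$-far graphs with probability at most $1/10+e^{-3}<1/3$. Below, $C'$ is a large constant depending on $r$.

\medskip\noindent{\bf Part (a).}
In a proper move, the color of $(w_1,\dots,w_r)$ lists the labels of its $r+1$ prefixes. The decoded label of a non-empty tuple $(w_1,\dots,w_i)$ is the one listed at $(w_1,\dots,w_i,w_i,\dots,w_i)$, and it is read exactly.

The decoded label of the empty tuple is a most frequent one among those listed at the tuples $(w,\dots,w)$. To read it, look at $l=\lceil C'\log(2j/\gamma)\rceil$ random vertices $w$. Return the common value if they agree, and object against the mover otherwise. Every other value has frequency at most $1/2$, so a wrong value is returned with probability at most $2^{1-l}\le1/10M$. The total number of samples is $(2j/\gamma)^{O(1)}$.

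\medskip\noindent{\bf Part (b).}
A color now consists of $r+1$ bits, numbered $0,\dots,r$. Put $l=\lceil C'\log(2jB/\gamma)\rceil$. We may assume that $n\ge8B$, since $n$ exceeds the sample size.

Bit $r$ of the first move is used to divide $V$ into $B$ classes. Let $\theta(w)$ be the fraction of vertices $w'$ for which this bit equals $1$ at $(w,w',\dots,w')$. The \emph{class} $\iota(w)$ is a number $i\in[B]$ for which $i/B$ is nearest to $\theta(w)$. A proper prover chooses classes whose sizes differ by at most one, and makes $|\theta(w)-\iota(w)/B|\le1/n$.

To read $\iota(w)$, estimate $\theta(w)$ from $B^2l$ random vertices. Return $i$ if the estimate is within $1/4B$ of $i/B$, and object against the prover if there is no such $i\in[B]$. Except with probability $2e^{-l/32}$, the estimate is accurate to within $1/8B$. In that case any returned class is correct, and a proper prover draws no objection.

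Now let $x$ be a tuple of length $a\le r-1$. In a proper move, for every vertex $w$, bit $a$ of the color of $(x,w,\dots,w)$ equals bit $\iota(w)$ of the label of $x$. The decoded value of bit $i$ of this label is a majority value over the vertices $w$ of class $i$. If class $i$ is empty, then the prover is improper and an attempt to read this bit ends in an objection against him, barring a misread class. We may then take the decoded value to be whatever the refuter intends.

To read bit $i$, draw $4Bl$ random vertices and read their classes. If fewer than $l$ of them are in class $i$, object against the prover. For a proper prover each class has at least $n/2B$ vertices, so this has probability at most $e^{-l/4}$. Otherwise inspect the relevant bit at the first $l$ vertices of class $i$. Return it if they agree, and object against the mover if they do not. These vertices are independent and uniform in their class, so they agree on the wrong value with probability at most $2^{-l}$.

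Reading a whole label therefore uses $O(B^4l^2)$ samples, and goes wrong with probability at most
\[
B\big(8Bl\,e^{-l/32}+e^{-l/4}+2^{-l}\big)\le\frac1{10M}.
\]
The total number of samples is $O(MB^4l^2)=(2jB/\gamma)^{O(1)}$. \qed

\end{document}
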